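# The exact threshold for invariant manifolds of semi-linear differential equations, with or without exponential dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove D. Chen's global invariant manifold theorem for well-posed and ill-posed semi-linear equations under two weaker hypotheses. The exponential dichotomy is replaced by the existence of a Green operator, so the linear stable space may be uncomplemented. The spectral gap condition is replaced by an a priori estimate for a linear differential inclusion. We show that this estimate is also necessary, and that for autonomous equations with a compact Green kernel it is equivalent to a Liouville theorem. For elliptic and parabolic equations on an interval with a gradient-dependent nonlinearity, the optimal Lipschitz constant in the high spectral gaps is asymptotically $\pi^2/2$, whereas the frequency inequality stops at $\pi$.

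## 1. Introduction

### 1.1. motivation

This paper concerns the equation

$$\dot z(t)=\mathcal C(t\omega)z(t)+f(t\omega,z(t)),\qquad t\ge 0, \tag{♣}$$

in a Banach space $Z$, over a semiflow $\omega\mapsto t\omega$ on a set $M$. The Cauchy problem may be ill-posed.

Chen [Che19, Theorem A] proved that (♣) has a positively invariant Lipschitz graph under three assumptions: the linear part has a uniform dichotomy, $f$ vanishes at $0$ or is bounded, and a spectral gap dominates the Lipschitz constant of $f$. We ask whether the dichotomy is needed, and exactly how large $f$ may be. The closest earlier results are the following.

**(I)** In Banach spaces, Latushkin and Layton [LL99] found the optimal condition that uses only the dichotomy exponents and the Lipschitz constants. Non-autonomous versions are in [Che19, CLMO21], and Czaja, Kalita and Oliveira-Sousa [CKO25] recently gave a unified one. These conditions are optimal for the worst linear part with the given exponents. They do not give the threshold of a given equation. For Hille–Yosida and Magal–Ruan (MR) operators, [Che19] obtains no sharpness statement.

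**(II)** In Hilbert spaces, the sharp gap condition of Miklavčič [Mik91] and Romanov [Rom93] is a case of the frequency inequality. Anikushin [Ani20a] showed that this inequality is equivalent to the existence of a common quadratic Lyapunov functional. In [Ani20b] he raised the question of going beyond quadratic cones. In finite-dimensional stability theory, the radius for real time-dependent perturbations is known to be able to exceed the frequency bound; see [HP05], and [Gon11] for planar systems.

**(III)** For ill-posed equations, [dlL09] and [Che19] assume a splitting of the phase space. Bi-sectorial operators need not have one [AZ10, WW15]. This case is left open in [Che19], both in Problem II at the end of §3.3 and in Appendix C for the elliptic equation in $C^1_0\times C$. Vanderbauwhede and Iooss [VI92] construct local center manifolds from a Green operator on weighted spaces, and our linear hypothesis is modeled on theirs.

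### 1.2. overview of the main results

We assume that the solutions of $\dot z=\mathcal C(t\omega)z+h$ that are $O(e^{\gamma t})$ have the form $T_\omega x+G_\omega h$. Here $x$ lies in a closed subspace $X_\omega$, and $(G_\omega h)(0)$ lies in a closed subspace $Y_\omega$. We require $X_\omega\cap Y_\omega=\{0\}$, but not $X_\omega+Y_\omega=Z$.

The nonlinearity is described by a *sector*, that is, a constraint on the pairs $(w,h)=(z-z',f(z)-f(z'))$, such as $|h|\le\varepsilon|w|$. We call $\gamma$ *admissible* if

$$\sup_{t\ge0}e^{-\gamma t}|w(t)|\le N\sup_{t\ge0}e^{-\gamma t}|w(t)-(G_\omega h)(t)|$$

for all pairs of functions that obey the constraint. No smallness of $G_\omega$ is assumed.

**Theorem A.** *Let $\gamma$ be admissible and $|f(t\omega,0)|=O(e^{\gamma t})$. The initial values of the $O(e^{\gamma t})$ solutions of (♣) form the graph $\mathcal M_\omega$ of a Lipschitz map $\Psi_\omega:X_\omega\to Y_\omega$. The family $\{\mathcal M_\omega\}$ is positively invariant, and $\Psi_\omega$ is $C^1$ when $f$ is.*

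See Theorem 4.1 for the precise statement. Section 3 shows that the hypotheses of [Che19, Theorem A] imply ours. It also shows that bi-sectorial operators are covered, decomposable or not.

**Theorem B.** *(1) Suppose the Green operator has an integrable majorant, and let $\varepsilon_*$ be the supremum of the $\varepsilon$ for which $\gamma$ is admissible with the sector $|h|\le\varepsilon|w|$. The graph of Theorem A exists for all $\varepsilon$-Lipschitz $f$ if $\varepsilon<\varepsilon_*$. It fails to exist for some such $f$ if $\varepsilon>\varepsilon_*$.*

*(2) For an autonomous linear part and a sector given by a convex set of operators, the graph exists for all $f$ in the sector if and only if $\gamma$ is admissible. If the Green kernel is compact and the forcing space is reflexive, this holds if and only if the associated linear differential inclusion has no nonzero solution that is $O(e^{\gamma t})$ on the whole line.*

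See Theorems 4.3 and 4.4. The last criterion gives explicit constants. Consider, on $0<x<1$ with Dirichlet conditions,

$$u_{tt}+u_{xx}=F(t,x,u,u_x), \tag{Ell}$$

$$u_t-u_{xx}=F(t,x,u,u_x), \tag{Par}$$

where $F$ is continuous and $|F(t,x,u,p)-F(t,x,u',p')|\le L_0|u-u'|+L_1|p-p'|$. The phase space is $C^1_0\times C$ or $H^1_0\times L^2$ for (Ell), and $H^1_0$ for (Par). For $\nu>0$, put $\gamma(\nu)=\nu$ for (Ell) and $\gamma(\nu)=-\nu^2$ for (Par).

**Theorem C.**

1. *If $L_1<\pi^2/2$, then for every $L_0$ the exponent $\gamma((n+\frac12)\pi)$ is admissible for all large $n$.*
2. *If $L_1>\pi^2/2$, then $\gamma(\nu)$ is not admissible for any large $\nu$.*
3. *For (Ell), an exponent $\gamma\in(-\pi,\pi)$ is admissible if and only if*
$$2\int_0^\infty\frac{dp}{p^2+L_1p+L_0+\gamma^2}>1 .$$

The frequency inequality requires $L_1<\pi$ in every gap (Remark 5.3). Thus (1) improves it by the factor $\pi/2$, and (2) shows that no larger factor is possible. For (Ell) in $C^1_0\times C$ there is no dichotomy at all (Remark 5.2).

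We note four limits of these results.

- Necessity refers to a prescribed growth rate and to time-dependent $f$ with $f(\cdot,0)=O(e^{\gamma t})$.
- We do not treat methods in which the rate depends on the solution. These include spatial averaging [MS88] and the change of variables of [KZ17] for smooth reaction-diffusion-advection systems.
- We do not treat the normal hyperbolicity theorem [Che19, Theorem B].
- For MR operators that are not Hille–Yosida, our $C^1$ statement needs $D_zf$ to be jointly continuous.

### 1.3. structure of this paper

Section 2 introduces the hypotheses, and Section 3 relates them to the dichotomy. Theorems A and B are proved in Section 4, and Theorem C in Section 5.

**Guide to notation.**

- $C_\gamma(E)$ is the space of continuous $u:\mathbb R_+\to E$ with $\|u\|_\gamma=\sup_{t\ge0}e^{-\gamma t}|u(t)|<\infty$.
- $\|T\|$ and $\|G\|$ are operator norms for the exponent under discussion. We drop the index $\omega$ when $\omega$ is fixed.
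- Cut-off functions are continuous, with values in $[0,1]$.
- Complex Banach spaces are regarded as real ones, except in §3.3.

## 2. Green operator and sector condition

### 2.1. Green operator

Let $Z$ and $V$ be Banach spaces. Consider

$$\dot z(t)=\mathcal C(t\omega)z(t)+h(t),\qquad z\in C(\mathbb R_+,Z),\quad h\in C(\mathbb R_+,V). \tag{2.1}$$

Any notion of solution may be used, provided it respects shifts: if $(z,h)$ solves (2.1) over $\omega$, then $(z(s+\cdot),h(s+\cdot))$ solves it over $s\omega$. A solution of (♣) is a solution of (2.1) with $h(t)=f(t\omega,z(t))$.

We assume that for each $\omega$ there are closed subspaces $X_\omega,Y_\omega\subset Z$ with $X_\omega\cap Y_\omega=\{0\}$, an open set $I(\omega)\subset\mathbb R$, and linear maps $T_\omega,G_\omega$ independent of $\gamma$, such that the following hold for every $\gamma\in I(\omega)$.

- **(G1)** $T_\omega:X_\omega\to C_\gamma(Z)$ and $G_\omega:C_\gamma(V)\to C_\gamma(Z)$ are bounded, $(T_\omega x)(0)=x$, and $(G_\omega h)(0)\in Y_\omega$.
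- **(G2)** For $h\in C_\gamma(V)$, the solutions of (2.1) in $C_\gamma(Z)$ are exactly the functions $T_\omega x+G_\omega h$ with $x\in X_\omega$.
- **(G3)** $\|G_\omega h\|_\gamma\le\delta(\tau)\|h\|_\gamma$ whenever $\operatorname{supp}h\subset[0,\tau]$, where $\delta(\tau)\to0$ as $\tau\to0$.

Two further properties are used only where stated. The first implies (G3).

- **(G4)** (integrable majorant) $|(G_\omega h)(t)|\le\int_0^\infty\kappa(t-s)|h(s)|\,ds$, where $\kappa_\gamma(t):=e^{-\gamma t}\kappa(t)$ belongs to $L^1(\mathbb R)$.
- **(G5)** For each $\tau>0$ there is $C_\tau$ such that $e^{-\gamma t}|(T_\omega x)(t)|\le C_\tau|x+y|$ for all $t\ge\tau$, $x\in X_\omega$ and $y\in Y_\omega$.

### 2.2. sector condition

A **sector** is a set $\Sigma$ with $Z\times\{0\}\subset\Sigma\subset Z\times V$ such that

- $|h|\le\ell|w|$ on $\Sigma$ for some constant $\ell$;
- $(w,h)\in\Sigma$ implies $(cw,\lambda ch)\in\Sigma$ for all $c\in\mathbb R$ and $\lambda\in[0,1]$.

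We fix sectors $\Sigma_\omega$, with $\ell$ uniform along each forward orbit. We say that $f:M\times Z\to V$ *lies in the sectors* if $(t,z)\mapsto f(t\omega,z)$ is continuous for each $\omega$ and

$$(z-z',\,f(\omega,z)-f(\omega,z'))\in\Sigma_\omega\quad\text{for all }\omega,z,z'.$$

A *sector pair* over $\omega$ is a pair of continuous functions with $(w(t),h(t))\in\Sigma_{t\omega}$ for all $t\ge0$.

**Definition 2.1.** An exponent $\gamma\in I(\omega)$ is **admissible** at $\omega$ if there is $N$ such that every sector pair over $\omega$ with $w\in C_\gamma(Z)$ satisfies

$$\|w\|_\gamma\le N\|w-G_\omega h\|_\gamma. \tag{S}$$

The contraction condition $\ell\|G\|<1$ implies (S), and so does its analogue in any equivalent norms.

The main examples are $\Sigma(\mathcal K)=\{(w,h):h\in\overline{\mathcal Kw}\}$. Throughout, $\mathcal K\subset L(Z,V)$ denotes a closed, bounded, convex set containing $0$. If $\mathcal K$ is the ball of radius $\varepsilon$, the Hahn–Banach theorem gives $\Sigma(\mathcal K)=\{|h|\le\varepsilon|w|\}$.

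**Lemma 2.2.** *Let $w,h$ and $\rho>0$ be continuous on an interval, with $\operatorname{dist}(h(t),\mathcal Kw(t))<\rho(t)$. Then there is a norm-continuous $K(t)\in\mathcal K$ with $|h(t)-K(t)w(t)|<\rho(t)$.*

*Proof.* A constant $K$ works near each point. Combine these constants with a partition of unity. ∎

### 2.3. change of the exponent

**Lemma 2.3.** *For $\gamma\in I(\omega)$ there are $C,\eta>0$ such that, for $|\rho|\le\eta$ and $h\in C_{\gamma+\rho}(V)$,*

$$\|e^{-\rho\,\cdot}Gh-G(e^{-\rho\,\cdot}h)\|_\gamma\le C|\rho|\,\|h\|_{\gamma+\rho}. \tag{2.2}$$

*Consequently the admissible exponents at $\omega$ form an open set.*

*Proof.* Choose $\eta$ with $[\gamma-2\eta,\gamma+2\eta]\subset I(\omega)$. If $k$ is supported in $[j-1,j+1]$, the boundedness of $G$ for the two exponents $\gamma\pm2\eta$ gives

$$e^{-\gamma t}|(Gk)(t)|\le Ce^{-2\eta|t-j|}\|k\|_\gamma .$$

Let $\{\chi_j\}_{j\ge0}$ be a partition of unity with these supports, and put $\tilde h=e^{-\rho\,\cdot}h$. The series $\sum\chi_jh$ and $\sum\chi_j\tilde h$ converge in $C_{\gamma+2\eta}(V)$. Hence

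$$e^{-\rho t}(Gh)(t)-(G\tilde h)(t)=\sum_jG\big[(e^{\rho(\cdot-t)}-1)\chi_j\tilde h\big](t).$$

On the support of $\chi_j$ we have $|e^{\rho(\cdot-t)}-1|\le|\rho|(|t-j|+1)e^{\eta(|t-j|+1)}$. Summing over $j$ proves (2.2).

Now let $\gamma$ be admissible, and let $(w,h)$ be a sector pair with $w\in C_{\gamma+\rho}(Z)$. Applying (S) to $e^{-\rho\,\cdot}(w,h)$ gives

$$\|w\|_{\gamma+\rho}\le N\|w-Gh\|_{\gamma+\rho}+NC\ell|\rho|\,\|w\|_{\gamma+\rho}.$$

The last term can be absorbed when $|\rho|$ is small. ∎

## 3. Relation between dichotomy and sector condition

In §§3.1–3.2 we assume uniform dichotomy as in [Che19, §3]. That is, $Z=X_\omega\oplus Y_\omega$, with projections $P_\omega,Q_\omega$ of norm at most $C_1$. The linear cocycles $T_1(t,\omega):X_\omega\to X_{t\omega}$ and $S_1(-t,t\omega):Y_{t\omega}\to Y_\omega$ have norms at most $e^{\mu_s(\omega)t}$ and $e^{-\mu_u(\omega)t}$, and these bounds hold along the forward orbit of $\omega$.

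Fix $\omega$ and $\gamma\in(\mu_s,\mu_u)$, and put

$$d=\min\{\gamma-\mu_s,\mu_u-\gamma\},\qquad |z|_\omega=\max\{|P_\omega z|,|Q_\omega z|\},\qquad T_\omega x=T_1(\cdot,\omega)x.$$

Property (G5) holds because $|x|\le C_1|x+y|$. All constants below are uniform along the orbit.

### 3.1. $C_0$ (bi-)semigroup and cocycle case

Here $V=Z$. Letting the terminal time in the variation of constants formula tend to infinity gives (G1), (G2) and (G4), with

$$(Gh)(t)=\int_0^tT_1(t-s,s\omega)P_{s\omega}h(s)\,ds-\int_t^\infty S_1(t-s,s\omega)Q_{s\omega}h(s)\,ds .$$

In the norm $\sup_te^{-\gamma t}|\cdot|_{t\omega}$, this operator has norm at most $1/d$. Let $\varepsilon_m$ bound the Lipschitz constants of $f$ along the orbit in the norms $|\cdot|_{t\omega}$. Then $\gamma$ is admissible whenever $\varepsilon_m<d$.

### 3.2. Hille–Yosida (or MR) case

Here $Z=\overline{D(A)}$ and $V$ is the ambient space. Let $T_0$ be the linear cocycle on $Z$. Let $U(b,a)h$ be the value at time $b$ of the mild solution with forcing $h$ that vanishes at time $a$. By [Che19, §3.2],

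$$|U(b,a)h|\le\delta_1(b-a)\sup_{[a,b]}|h|,\qquad U(c,a)=T_0(c-b,b\omega)U(b,a)+U(c,b),$$

where $\delta_1$ is increasing and $\delta_1(0+)=0$. Projecting $z(b)=T_0(b-t,t\omega)z(t)+U(b,t)h$ and letting $b\to\infty$ leads to

$$(Gh)(t)=P_{t\omega}U(t,0)h-\lim_{b\to\infty}S_1(t-b,b\omega)Q_{b\omega}U(b,t)h .$$

Cut $[0,t]$ and $[t,b]$ into steps of length $\tau$, starting from $t$, and sum the two geometric series. The limit then exists, and

$$e^{-\gamma t}|(Gh)(t)|_{t\omega}\le q(\tau)\|h\|_\gamma,\qquad q(\tau)=\frac{C_1\delta_1(\tau)e^{|\gamma|\tau}}{1-e^{-d\tau}} .$$

This gives (G1) and (G2). If $h$ is supported in $[0,\tau]$, only that interval contributes, which gives (G3).

Let $f$ be $\varepsilon$-Lipschitz along the orbit. Since $|w|\le2|w|_\omega$, the exponent $\gamma$ is admissible if $2\varepsilon q(\tau)<1$ for some $\tau$. In the Hille–Yosida case of [Che19] one has $\delta_1(\tau)/\tau\to1$. Letting $\tau\to0$ in the sums then gives (G4) and the condition $2C_1\varepsilon<d$.

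**Remark 3.1.** The gap conditions of [Che19, Theorem A and §4.3] are $\mu_u-\mu_s>2\varepsilon_m$, or $\mu_u-\mu_s>4C_1\varepsilon$, or smallness of $\varepsilon$ in the general MR case. By the above, each of them supplies an exponent that is admissible along the whole orbit. The additional condition imposed there for bounded $f$ allows this exponent to be chosen positive. So Theorem 4.1 applies.

### 3.3. bi-sectorial case

Let $Z\subset V$ be complex Banach spaces with continuous inclusion. Let $A$ be closed in $V$ with $D(A)\subset Z$, and write $R(\lambda)=(\lambda-A)^{-1}$. We use mild solutions of $\dot z=Az+h$. The subspaces below are of the kind studied in [AZ10, WW15].

**Proposition 3.2.** *Suppose that $R(\lambda)$ exists on the line $\operatorname{Re}\lambda=\gamma$ and that, for some $0<\beta<1$,*

$$|R(\lambda)|_{L(Z)}\le C(1+|\lambda|)^{-1},\qquad |R(\lambda)|_{L(V,Z)}\le C(1+|\lambda|)^{-\beta}$$

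*on this line. Then (G1)–(G5) hold for all exponents near $\gamma$, and $G$ is a convolution.*

*Proof.* We may take $\gamma=0$. By the Neumann series, both bounds persist on and between two contours $\Gamma_\pm:\lambda=\pm c(1+|\xi|)+i\xi$, which we orient upward. Put

$$g(t)=\frac1{2\pi i}\int_{\Gamma_\mp}e^{\lambda t}R(\lambda)\,d\lambda\qquad(\pm t>0).$$

Then $|g(t)|_{L(V,Z)}\le C|t|^{\beta-1}e^{-c|t|}$. By Cauchy's formula, the two-sided Laplace transform of $g$ is $R(\lambda)$ for $|\operatorname{Re}\lambda|<c$. The resolvent identity gives

$$g(t)g(s)=\operatorname{sgn}(t)\,g(t+s)\quad(ts>0),\qquad g(t)g(s)=0\quad(ts<0). \tag{3.1}$$

We claim that $D(t)=g(t)-g(-t)$ is bounded in $L(Z)$ for $0<t\le1$. The parts of the contours with $|\xi|\ge1/t$ contribute $O(1)$. On the remaining parts, replacing the exponentials by $1$ costs $O(1)$. By Cauchy's theorem, what is left equals the integrals of $R$ over two horizontal segments. These have length $O(1/t)$, and $|R|=O(t)$ on them. The claim follows.

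For $x=R(0)v$ we have $R(\lambda)x=(x-R(\lambda)v)/\lambda$. Therefore, as $t\downarrow0$,

$$D(t)x\to\frac1{2\pi i}\Big(\int_{\Gamma_+}-\int_{\Gamma_-}\Big)\frac{R(\lambda)v}{\lambda}\,d\lambda=x .$$

So $D(t)x\to x$ on the closure $Z_0$ of $D(A)$ in $Z$. Both $g(t)V$ and the values of mild solutions lie in $Z_0$. Define

$$X=\{x\in Z_0:g(t)x=0\text{ for all }t<0\},\qquad Y=\{y\in Z_0:g(t)y=0\text{ for all }t>0\}.$$

These subspaces are closed. They meet only in $0$, because $\int g=R(0)$ is injective.

Put $(Tx)(t)=g(t)x=D(t)x$ for $t>0$ and $(Tx)(0)=x$. Put $Gh=g*h$, with $h$ extended by zero. By (3.1), $y:=(Gh)(0)$ lies in $Y$, and $(g*h)(t)=-g(t)y$ for $t<0$. This proves (G1) and (G4). Property (G5) follows from $(Tx)(t)=g(t)(x+y')$, valid for $t>0$ and every $y'\in Y$.

Finally, let $z$ and $h$ be $O(e^{\gamma't})$ with $|\gamma'|<c$. Then $z$ is a mild solution exactly when $\hat z(\lambda)=R(\lambda)(z(0)+\hat h(\lambda))$ on a vertical line with $\max\{\gamma',0\}<\operatorname{Re}\lambda<c$. Equivalently, after extension by zero,

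$$z(t)=g(t)z(0)+(g*h)(t)\qquad(t\ne0).$$

For $t<0$ this says that $x:=z(0)-y$ belongs to $X$. For $t>0$ it says that $z=Tx+Gh$. This is (G2). ∎

## 4. Invariant manifolds and necessity of the sector condition

### 4.1. existence and regularity

**Theorem 4.1.** *Assume (G1)–(G3), and let $f$ lie in the sectors. Suppose that for each $\omega$ there is $\gamma=\gamma(\omega)$ which is admissible at $s\omega$ for all $s\ge0$, and that $f(\cdot\,\omega,0)\in C_\gamma(V)$. Let $\mathcal M_\omega$ be the set of initial values of the solutions of (♣) in $C_\gamma(Z)$.*

1. *For each $x\in X_\omega$ there is exactly one solution $z_x\in C_\gamma(Z)$ with $z_x(0)\in x+Y_\omega$, and there are no other solutions in $C_\gamma(Z)$. Moreover,*
$$\|z_x-z_{x'}\|_\gamma\le N\|T\|\,|x-x'| .$$
*Thus $\mathcal M_\omega=\{x+\Psi_\omega(x):x\in X_\omega\}$ with $\Psi_\omega:X_\omega\to Y_\omega$ Lipschitz.*
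2. *$|\Psi_\omega(0)|\le N\|G\|\,\|f(\cdot\,\omega,0)\|_\gamma$.*
3. *$z_x(s)\in\mathcal M_{s\omega}$ for all $s\ge0$.*
4. *Suppose each $f(t\omega,\cdot)$ is $C^1$, and that either (G4) holds or $(t,z)\mapsto D_zf(t\omega,z)$ is continuous. Then $\Psi_\omega$ is $C^1$.*
5. *If (G5) holds, then $x\mapsto x+\Psi_\omega(x)$ is a bi-Lipschitz embedding.*

*Only (3) uses admissibility at points other than $\omega$.*

By (2), $0\in\mathcal M_\omega$ if $f(\cdot\,\omega,0)=0$. Also $\sup_s|\Psi_{s\omega}(0)|<\infty$ if $f(\cdot\,\omega,0)$ is bounded, $\gamma\ge0$, and the constants are uniform along the orbit.

*Proof.* **(1) and (2).** We use the classical method of continuity. Put $(\mathcal Fz)(t)=f(t\omega,z(t))$. This is an $\ell$-Lipschitz map from $C_\gamma(Z)$ to $C_\gamma(V)$.

For $\lambda\in[0,1]$, let $\Theta_\lambda=1-\lambda G\mathcal F$. The pair $(z-z',\lambda(\mathcal Fz-\mathcal Fz'))$ is a sector pair, so

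$$\|z-z'\|_\gamma\le N\|\Theta_\lambda z-\Theta_\lambda z'\|_\gamma. \tag{4.1}$$

Suppose $\Theta_\lambda$ is bijective. Then the equation $\Theta_{\lambda'}z=a$ is equivalent to

$$z=\Theta_\lambda^{-1}\big(a+(\lambda'-\lambda)G\mathcal Fz\big).$$

The right side is a contraction if $|\lambda'-\lambda|N\ell\|G\|<1$. Starting from $\Theta_0=1$, finitely many such steps show that $\Theta_1$ is bijective.

By (G2), the solutions in $C_\gamma(Z)$ are the functions $z_x=\Theta_1^{-1}Tx$. We have $z_x(0)=x+\Psi(x)$ with $\Psi(x)=(G\mathcal Fz_x)(0)\in Y$. Since $X\cap Y=\{0\}$, the value $z_x(0)$ determines $x$. The estimates in (1) and (2) follow from (4.1), the second by taking $z'=0$.

**(3).** The function $z_x(s+\cdot)$ is a solution over $s\omega$ and lies in $C_{\gamma(\omega)}(Z)$. Both $\gamma(\omega)$ and $\gamma(s\omega)$ satisfy the hypotheses of (1) at $s\omega$. A solution constructed with the smaller exponent also lies in the space with the larger one. By uniqueness, the two exponents therefore give the same solutions.

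**(4).** By Lemma 2.3 there is an admissible $\gamma^+>\gamma$. Fix $x\in X$ and put $z=z_x$. A *quotient sequence* is a sequence

$$q_n=(z_{a_n}-z_{b_n})/\rho_n,$$

where $a_n,b_n\to x$, $\rho_n>0$, and $\xi_n=(a_n-b_n)/\rho_n$ is bounded.

*Claim.* If finitely many quotient sequences satisfy $\sum_ic_i\xi^i_n=0$ for all $n$, then $w_n:=\sum_ic_iq^i_n\to0$ in $C_{\gamma^+}(Z)$.

Write $q^i_n=T\xi^i_n+Gk^i_n$, where $k^i_n$ is the corresponding difference quotient of $\mathcal F$. Then $w_n=Gh_n$ with $h_n=\sum_ic_ik^i_n$, and both sequences are bounded in the norm $\|\cdot\|_\gamma$. Put

$$\hat h_n=n\big(\mathcal F(z+w_n/n)-\mathcal Fz\big).$$

Then $(w_n,\hat h_n)$ is a sector pair. By the mean value inequality, both $h_n(t)$ and $\hat h_n(t)$ equal $D_zf(t\omega,z(t))w_n(t)+o(1)$. So $h_n-\hat h_n$ is bounded in $C_\gamma(V)$ and tends to $0$ pointwise.

If $D_zf$ is jointly continuous, this convergence is locally uniform, and hence takes place in $C_{\gamma^+}(V)$. If (G4) holds, split $\kappa_\gamma$ into a bounded, compactly supported function and a function of small integral. Dominated convergence then shows that $G(h_n-\hat h_n)\to0$ locally uniformly. In both cases $G(h_n-\hat h_n)\to0$ in $C_{\gamma^+}(Z)$. Now (S) for $\gamma^+$, applied to $(w_n,\hat h_n)$, proves the claim.

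The claim for two sequences shows that

$$W\xi=\lim_{\rho\downarrow0}(z_{x+\rho\xi}-z_x)/\rho$$

exists in $C_{\gamma^+}(Z)$. The claim for three sequences shows that $W$ is linear, and $W$ is bounded by (1).

Next let $a_n\ne b_n$ tend to $x$, and take $\rho_n=|a_n-b_n|$. Choose $\rho_n'\to0$ so that $(z_{x+\rho'_n\xi_n}-z_x)/\rho'_n-W\xi_n\to0$. The claim then gives $q_n-W\xi_n\to0$. So $x\mapsto z_x$ is strictly differentiable at every point, and is therefore $C^1$. Evaluation at $t=0$ gives (4).

**(5).** Put $w=z_x-z_{x'}$, $\xi=x-x'$ and $h=\mathcal Fz_x-\mathcal Fz_{x'}$. Then $w=T\xi+Gh$, $\|h\|_\gamma\le C|\xi|$, and $w(0)=\xi+y$ with $y=(Gh)(0)\in Y$.

Choose a cut-off $\chi$ that vanishes on $[0,\tau]$ and equals $1$ on $[2\tau,\infty)$. Choose a cut-off $\chi_1$ that vanishes on $[0,\tau/2]$ and equals $1$ on $[\tau,\infty)$. Set $\tilde w=\chi_1w+(1-\chi_1)G(\chi h)$. Then $(\tilde w,\chi h)$ is a sector pair, and

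$$\tilde w-G(\chi h)=\chi_1\big(T\xi+G((1-\chi)h)\big).$$

By (S), (G5) and (G3), $\|\tilde w\|_\gamma\le N(C_{\tau/2}|w(0)|+\delta(2\tau)\|h\|_\gamma)$. Hence, for a small fixed $\tau$,

$$|y|\le\ell\|G\|\,\|\tilde w\|_\gamma+\delta(2\tau)\|h\|_\gamma\le C'|w(0)|+\tfrac12|\xi| .$$

Since $|\xi|\le|w(0)|+|y|$, we obtain $|\xi|\le2(1+C')|w(0)|$. ∎

### 4.2. necessity: the cocycle case

Fix $\omega$ and $\gamma\in I(\omega)$. We now allow all continuous nonlinearities $f(t,z)$ with $f(\cdot,0)\in C_\gamma(V)$. This amounts to enlarging the base to $M\times\mathbb R_+$.

Say that $f$ has the **graph property** if, for each $x\in X$, there is exactly one solution in $C_\gamma(Z)$ with $z(0)\in x+Y$. No estimate is included in this definition.

Let $\mathcal P=C(\mathbb R_+,\mathcal K)$. It is a complete metric space under locally uniform convergence in norm.

**Lemma 4.2.** *Suppose that $K(t)z+e(t)$ has the graph property for all $K\in\mathcal P$ and $e\in C_\gamma(V)$. Then there are $n,\tau>0$ and $K_0\in\mathcal P$ such that $\|(1-KG)^{-1}\|\le n$ on $C_\gamma(V)$ for every $K\in\mathcal P$ that equals $K_0$ on $[0,\tau]$.*

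*Proof.* The relations $z=Gh$ and $h=Kz+e$ match the solutions with $z(0)\in Y$ bijectively with the solutions of $(1-KG)h=e$. So every $1-KG$ is invertible. Let

$$F_n=\{K\in\mathcal P:\|h\|_\gamma\le n\|(1-KG)h\|_\gamma\text{ for all compactly supported }h\}.$$

These sets cover $\mathcal P$. For compactly supported $h$ we have $e^{-\gamma t}(Gh)(t)\to0$, because $I(\omega)$ is open. Hence $K\mapsto KGh$ is continuous from $\mathcal P$ to $C_\gamma(V)$, and $F_n$ is closed.

By Baire's theorem, some $F_n$ contains a neighborhood of some $K_0$. It therefore contains all $K$ that agree with $K_0$ on a sufficiently long interval $[0,\tau]$.

For general $h\in C_\gamma(V)$ and $\rho>0$, the function $e^{-\rho\,\cdot}h$ is a limit of compactly supported functions. Apply the inequality defining $F_n$ to it, use (2.2), and let $\rho\downarrow0$. ∎

**Theorem 4.3.** *Assume (G1), (G2) and (G4). Let $\varepsilon_*$ be the supremum of the $\varepsilon$ for which $\gamma$ is admissible at $\omega$ with the sector $|h|\le\varepsilon|w|$. If $\varepsilon<\varepsilon_*$, every $\varepsilon$-Lipschitz $f$ has the graph property. If $\varepsilon>\varepsilon_*$, some $\varepsilon$-Lipschitz $f$ does not.*

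*Proof.* The first assertion is Theorem 4.1(1). For the second, suppose that all $\varepsilon$-Lipschitz $f$ have the graph property. Fix $\varepsilon_*<\varepsilon_0<\varepsilon$, and fix $\sigma\in(0,1)$ with

$$\varepsilon_0+\frac{2\varepsilon_0\sigma}{1-\sigma}\le\varepsilon .$$

Apply Lemma 4.2 to the ball $\mathcal K$ of radius $\varepsilon_0$, and put $n'=1+n\varepsilon_0\|G\|$.

*Step 1: an approximate solution.* Since (S) fails for $\varepsilon_0$, Lemma 2.2 gives $K\in\mathcal P$ and $w$ with $\|w\|_\gamma=1$ such that $a=w-GKw$ is as small as we wish.

Let $\phi$ be a cut-off equal to $1$ on $[0,\tau]$ and to $0$ beyond $\tau+1$. Put

$$K'=\phi K_0+(1-\phi)K,\qquad k=\phi(K-K_0)w .$$

The operator $B=(1-GK')^{-1}=1+G(1-K'G)^{-1}K'$ has norm at most $n'$, and $w=B(a+Gk)$.

*Step 2: removing the forcing where $w$ is small.* Put $m(t)=e^{-\gamma t}|w(t)|$. For $q\in(0,\frac12)$ and an integer $J$, consider the sets

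$$E_j=\{t\le\tau+1:q^{j+1}<m(t)\le2q^j\},\qquad1\le j\le J .$$

Each point lies in at most two of them. So some $E_j$ has measure at most $2(\tau+1)/J$.

Put $\theta=q^j$, and take a cut-off $\chi$ that vanishes where $m\le\theta$ and equals $1$ where $m\ge2\theta$. The function $e^{-\gamma t}|(1-\chi)k|$ is at most $4\varepsilon_0\theta$ on $E_j$, and at most $2\varepsilon_0q\theta$ elsewhere. By (G4),

$$\|G((1-\chi)k)\|_\gamma\le2\varepsilon_0\theta\Big(q\|\kappa_\gamma\|_{L^1}+2\sup_{|E|\le2(\tau+1)/J}\int_E\kappa_\gamma\Big).$$

Choose $q$ and $J$ so that the right side is at most $\sigma\theta/(2n')$. This choice does not depend on $w$ or $K$. Then choose $w$ and $K$ with $\|a\|_\gamma\le\sigma q^J/(2n')$. The function $\tilde w=BG(\chi k)$ satisfies

$$\|w-\tilde w\|_\gamma\le\sigma\theta .$$

In particular $\tilde w\ne0$, and $e^{-\gamma t}|\tilde w(t)|\ge(1-\sigma)\theta$ wherever $\chi(t)\ne0$.

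*Step 3: an exact solution.* We have $\tilde w=G(K'\tilde w+\chi k)=G(\bar K\tilde w+r)$, where

$$\bar K=\phi(1-\chi)K_0+(1-\phi+\phi\chi)K\in\mathcal P,\qquad r=\chi\phi(K-K_0)(w-\tilde w).$$

By Step 2, $|r(t)|\le\frac{2\varepsilon_0\sigma}{1-\sigma}|\tilde w(t)|$. Define

$$f(t,z)=\bar K(t)z+|z|\,\frac{r(t)}{|\tilde w(t)|},$$

with the last term set to zero where $\chi=0$. This $f$ is continuous and $\varepsilon$-Lipschitz. Both $0$ and $\tilde w$ are solutions in $C_\gamma(Z)$ with initial value in $Y$, which contradicts the graph property. ∎

### 4.3. necessity: the autonomous case

Call the linear part *autonomous* if $X,Y,T,G,I$ do not depend on $\omega$ and $G$ commutes with delays. The latter means that

$$G(h(\cdot-s))(t+s)=(Gh)(t)\qquad(s,t\ge0)$$

whenever $h(0)=0$ and $h$ is extended by zero. Condition (d) below is in the spirit of the limit-equation criteria of Favard and Mukhamadiev for linear operators [Muk72].

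**Theorem 4.4.** *Let the linear part be autonomous and satisfy (G1)–(G3). Let $\gamma\in I$, and take the sector $\Sigma(\mathcal K)$. The following are equivalent.*

- *(a) $\gamma$ is admissible.*
- *(b) Every $f$ in the sector has the graph property.*
- *(c) Every $K(t)z+e(t)$ with $K\in\mathcal P$ and $e\in C_\gamma(V)$ has the graph property.*

*Suppose in addition that $V$ is reflexive and $Gh=g*h$, where $g:\mathbb R\setminus\{0\}\to L(V,Z)$ is norm-continuous, takes compact operators as values, and satisfies $\int e^{-\gamma t}|g(t)|\,dt<\infty$. Then (a)–(c) are also equivalent to:*

- *(d) If $w=g*h$ on $\mathbb R$, where $e^{-\gamma t}w$ is bounded, $h$ is strongly measurable, and $h(t)\in\overline{\mathcal Kw(t)}$ almost everywhere, then $w=0$.*

*Proof.* Theorem 4.1 gives (a)⇒(b), and (b)⇒(c) is trivial.

**(c)⇒(a).** Take $n,\tau,K_0$ from Lemma 4.2, and $\phi$ as in the previous proof. Let $K\in\mathcal P$ and $h\in C_\gamma(V)$ both vanish at $t=0$, and extend them by zero. For $s>\tau+1$, put

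$$K_s=\phi K_0+K(\cdot-s)\in\mathcal P,\qquad h_s=e^{\gamma s}h(\cdot-s).$$

On $[s,\infty)$, the function $(1-K_sG)h_s$ is $e^{\gamma s}$ times the translate of $(1-KG)h$. On $[0,s]$ it equals $-\phi K_0Gh_s$. This term tends to $0$ as $s\to\infty$, because $\|h_s\|_{\gamma+\eta}\le e^{-\eta s}\|h\|_\gamma$ and $G$ is bounded for some exponent $\gamma+\eta>\gamma$. Hence

$$\|h\|_\gamma\le n\|(1-KG)h\|_\gamma. \tag{4.2}$$

Now let $(w,h)$ be a sector pair with $w\in C_\gamma(Z)$, and put $a=w-Gh$. By Lemma 2.2, choose $K\in\mathcal P$ with $\|h-Kw\|_\gamma\le\sigma$. Let $\chi$ be a cut-off that vanishes at $0$ and equals $1$ on $[\sigma,\infty)$. Then

$$(1-\chi KG)(\chi h)=\chi(h-Kw)+\chi Ka+\chi KG((1-\chi)h).$$

By (4.2) and (G3), $\|\chi h\|_\gamma\le n\ell\|a\|_\gamma+o(1)$ as $\sigma\to0$. Since $w=a+G(\chi h)+G((1-\chi)h)$, we obtain (S) with $N=1+n\ell\|G\|$.

For the remaining two implications, multiply $w,h,g$ by $e^{-\gamma t}$ to reduce to $\gamma=0$.

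**(d)⇒(a).** Suppose there are sector pairs with $\|w_n\|_0=1$ and $\|w_n-Gh_n\|_0\to0$. Choose $t_n$ with $|w_n(t_n)|\ge\frac12$. Extend $h_n$ by zero, and put $k_n=h_n(t_n+\cdot)$ and $v_n=g*k_n$. Then $\liminf|v_n(0)|\ge\frac12$, and

$$\operatorname{dist}(k_n(t),\mathcal Kv_n(t))\to0\quad\text{uniformly on }\mathbb R .$$

For $t<-t_n$ this holds because $0\in\mathcal K$.

Along a subsequence, $k_n\rightharpoonup h$ in $L^2_{\rm loc}(\mathbb R,V)$. The kernel $g$ is an $L^1$ limit of step functions whose values are compact operators. So $v_n(t)\to w(t):=(g*h)(t)$ in norm for each $t$, and $w(0)\ne0$.

By Mazur's lemma, convex combinations of the tails of $(k_n)$ converge to $h$ almost everywhere. The set $\overline{\mathcal Kw(t)}$ is convex, so it contains $h(t)$ for almost every $t$. This contradicts (d).

**(a)⇒(d).** Suppose $(w,h)$ violates (d). We may assume that $\sup|w|=1$ and $|w(0)|>\frac12$.

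The function $w$ is uniformly continuous. So a mollification $h_\sigma$ of $h$ is uniformly close to the convex set $\mathcal Kw(t)$, and $g*h_\sigma$ is uniformly close to $w$. By Lemma 2.2 there is a continuous $K(t)\in\mathcal K$ with

$$\sup|w-g*(Kw)|\le\frac1{8N}.$$

Let $\psi(t)=(1-\rho|t|)_+$. For small $\rho>0$,

$$\sup|\psi\cdot(g*(Kw))-g*(\psi Kw)|\le\ell\int|g(s)|\min\{1,\rho|s|\}\,ds\le\frac1{8N}.$$

The translate of $(\psi w,\psi Kw)$ by $1/\rho$ is a sector pair on $\mathbb R_+$. Applying (S) to it gives $\frac12\le\frac14$, a contradiction. ∎

## 5. Applications: elliptic and parabolic equations

In this section $x$ is the space variable. We take $V=L^2(0,1)$ and

$$\mathcal K=\{z\mapsto au+bu_x:\ a,b\in L^\infty(0,1),\ |a|\le L_0,\ |b|\le L_1\}.$$

This set is convex. It is closed by weak* compactness of the coefficients. Its sector is the pointwise constraint

$$|h|\le L_0|u|+L_1|u_x|, \tag{5.1}$$

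and the nonlinearity $F$ lies in it. Solutions are understood in the sense of distributions.

### 5.1. the linear equations

Extend $u$ and $h$ to odd functions on $\mathbb T=\mathbb R/2\mathbb Z$. Let $r_k$ be the Fourier coefficients of $ih$ in the basis $e^{ik\pi x}$.

- For $u_{tt}+u_{xx}=h$, put $\Phi=u_x+iu_t$. Then $(\partial_t+i\partial_x)\Phi=ih$.
- For $u_t-u_{xx}=h$, write $u_x=\sum_{k\ge1}c_k\cos k\pi x$ and put $\Phi=\sum_{k\ge1}c_ke^{ik\pi x}$.

In both cases $\operatorname{Re}\Phi=u_x$, and the Fourier coefficients $c_k$ of $\Phi$ satisfy

$$\dot c_k=\lambda_kc_k+b_kr_k,\qquad(\lambda_k,b_k)=\begin{cases}(k\pi,\,1),\ \ k\ne0,&\text{for (Ell)},\\ (-k^2\pi^2,\,2k\pi),\ \ k\ge1,&\text{for (Par)}.\end{cases} \tag{5.2}$$

The norm of $Z$ is equivalent to the $L^2$ norm of $\Phi$, except when $Z=C^1_0\times C$. In that case solutions take values in $C^1_0\times C_0$, where the norm is equivalent to the sup norm of $\Phi$.

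Let $I$ be a gap of the set $\{\lambda_k\}$, and let $\gamma\in I$. Let $X$ consist of the data whose $\Phi$ has only modes with $\lambda_k<\gamma$, and $Y$ of those with only modes $\lambda_k>\gamma$.

Let $g(t)$ multiply $r_k$ by $\operatorname{sgn}(t)b_ke^{\lambda_kt}$ if $(\lambda_k-\gamma)t<0$, and by $0$ otherwise. For $t\neq0$ this operator is compact and norm-continuous in $t$, and

$$e^{-\gamma t}|g(t)|_{L(V,Z)}\le C|t|^{-1/2}e^{-c|t|}.$$

For the sup norm, this bound follows from the Cauchy–Schwarz inequality.

The map $T$ multiplies $c_k$ by $e^{\lambda_kt}$. It clearly satisfies (G1) in the $L^2$ norms. In the sup norm, let $m$ be the largest mode allowed in $X$. Then $T$ sends $\Phi$ to $e^{m\pi(t+ix)}$ times the Poisson integral of $e^{-im\pi x}\Phi$, so (G1) holds there too. Properties (G2) and (G5) are read off from the Fourier coefficients.

Thus (G1)–(G5) and all the hypotheses of Theorem 4.4 hold. By (5.2), condition (d) takes the following form.

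> **(Li)** If $u$ solves the linear equation for all $t\in\mathbb R$ with a forcing that obeys (5.1), and $e^{-\gamma t}\Phi$ is bounded in $L^2(\mathbb T)$, then $u=0$.

For (Ell), the kernel bound shows that $e^{-\gamma t}\nabla u$ is then uniformly bounded. So both phase spaces lead to the same condition.

### 5.2. the high gaps

The proof of the next lemma uses the similarity principle for generalized analytic functions [Vek62].

**Lemma 5.1.** *Let $\Xi\in L^\infty(\mathbb R,L^2(\mathbb T))$ solve $(\partial_s+i\partial_x+\frac\pi2)\Xi=\beta\Xi$, where $\beta\in L^\infty$ and $|\operatorname{Re}\beta|\le m<\frac\pi2$. Then $\Xi=0$.*

*Proof.* Let $\beta_0(s)$ be the mean of $\beta(s,\cdot)$. The elliptic kernel of §5.1 with $\gamma=0$, applied to complex functions of mean zero, gives a bounded solution $\sigma$ of $(\partial_s+i\partial_x)\sigma=\beta-\beta_0$. Both $\sigma$ and $\Xi$ lie in $W^{1,2}_{\rm loc}$ by ellipticity. Hence

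$$H=\exp\Big(\frac{\pi s}2-\sigma-\int_0^s\beta_0\Big)\,\Xi$$

is holomorphic in $s+ix$. Its Fourier coefficients have the form $H_je^{j\pi s}$, and they are bounded by $Ce^{\pi s/2+m|s|}$ for all real $s$. Since $|j\pi-\frac\pi2|>m$, every $H_j$ vanishes. ∎

*Proof of Theorem C(1).* Suppose that (Li) fails for arbitrarily large $n$, with $\nu=(n+\frac12)\pi$ and $\gamma=\gamma(\nu)$. Let $u_n,h_n,\Phi_n$ be the corresponding functions. Use the time $s=t$ for (Ell) and $s=-2\nu t$ for (Par). Put

$$\Xi_n=e^{-\gamma t-in\pi x}\Phi_n,\qquad R_n=\pm e^{-\gamma t-in\pi x}\,ih_n,$$

with the sign $+$ for (Ell) and $-$ for (Par). After scaling and translating in time, $\sup_s|\Xi_n(s)|_{L^2}=1$ and $|\Xi_n(0)|_{L^2}\ge\frac12$. By (5.1), $R_n$ is bounded in $L^\infty(\mathbb R,L^2)$.

*Step 1: compactness.* With $k=n+j$, equation (5.2) becomes

$$\partial_s\widehat\Xi_n(j)=a_{nj}\widehat\Xi_n(j)+b_{nj}\widehat R_n(j).$$

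For (Ell), $a_{nj}=(j-\frac12)\pi$ and $b_{nj}=1$. For (Par), the modes with $k\le0$ are absent, and for $k\ge1$

$$a_{nj}=(j-\tfrac12)\pi\,\frac{k\pi+\nu}{2\nu},\qquad b_{nj}=\frac{k\pi}\nu .$$

In both cases $|a_{nj}|\ge\frac\pi2|j-\frac12|$ and $b_{nj}^2\le1+2|a_{nj}|$. For fixed $j$, $(a_{nj},b_{nj})\to((j-\frac12)\pi,1)$.

Each coefficient of $\Xi_n$ is the unique bounded solution of its equation. So the part of $\Xi_n(s)$ with $|j|\ge J$ has $L^2$ norm at most

$$C\int_{\mathbb R}\sup_{|j|\ge J}|b_{nj}|e^{-|a_{nj}||s'|}\,ds'\le C\int_{\mathbb R}(1+|s'|^{-1/2})e^{-cJ|s'|}\,ds'=O(J^{-1/2}),$$

uniformly in $n$ and $s$. Each individual coefficient is Lipschitz in $s$, uniformly in $n$.

Along a subsequence, therefore, $\Xi_n\to\Xi\ne0$ in $C_{\rm loc}(\mathbb R,L^2)$ and $R_n\rightharpoonup R$ in $L^2_{\rm loc}$. The limits satisfy

$$(\partial_s+i\partial_x+\tfrac\pi2)\Xi=R .$$

*Step 2: averaging.* For each $s$, the function $e^{-\gamma t}\partial_xu_n=\operatorname{Re}(e^{in\pi x}\Xi_n)$ tends weakly to $0$ in $L^2(\mathbb T)$. Integrating in $x$, we get $e^{-\gamma t}u_n\to0$ in $L^2_{\rm loc}$. So the $L_0$ term in (5.1) disappears in the limit, and $|R|\le L_1|\Xi|$. Write $R=\beta\Xi$ with $|\beta|\le L_1$, taking $\beta=0$ where $\Xi=0$.

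Because $h_n$ is real, $\operatorname{Re}(R_n\overline{\Xi}_n)=\pm e^{-2\gamma t}h_n\operatorname{Im}\Phi_n$. Up to a term that tends to $0$ in $L^1_{\rm loc}$, this gives

$$|\operatorname{Re}(R_n\overline\Xi_n)|\le L_1e^{-2\gamma t}|\operatorname{Re}\Phi_n\operatorname{Im}\Phi_n|=\frac{L_1}2\big|\operatorname{Im}(e^{2in\pi x}\Xi_n^2)\big| .$$

The left side is the modulus of a sequence that converges weakly to $\operatorname{Re}(R\overline\Xi)=|\Xi|^2\operatorname{Re}\beta$. The right side converges weakly to $\frac{L_1}\pi|\Xi|^2$. To see this, approximate $\Xi^2$ in $L^1_{\rm loc}$ by step functions and use that the mean of $|\sin|$ is $2/\pi$.

Thus $|\operatorname{Re}\beta|\le L_1/\pi<\pi/2$. Lemma 5.1 gives $\Xi=0$, a contradiction. ∎

The remaining parts use a quantity familiar from two-point boundary value problems [BSW68]. When $p^2+bp+c>0$ for all $p>0$, put

$$\Lambda(b,c)=2\int_0^\infty\frac{dp}{p^2+bp+c}.$$

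Consider the solution of $\varphi''+b|\varphi'|+c\varphi=0$ with $\varphi=1$ and $\varphi'=0$ at a given point. It is even about that point. To the right of the point, $p=-\varphi'/\varphi$ satisfies $p'=p^2+bp+c$. Hence $\varphi$ is positive on a centered interval of length $\Lambda(b,c)$, and vanishes at its ends if this length is finite. We call this piece an *arch*.

*Proof of Theorem C(2).* Uniformly for $|b|\le L_1$,

$$\Lambda(b,\nu^2)=\frac2\nu\Big(\frac\pi2-\frac b{2\nu}+O(\nu^{-2})\Big),\qquad\text{so}\qquad\frac1{\Lambda(b,\nu^2)}=\frac\nu\pi+\frac b{\pi^2}+O(\nu^{-1}).$$

If $L_1>\pi^2/2$ and $\nu$ is large, these reciprocals cover an interval of length greater than $1$. So one of them is a positive integer $k$.

Join $k$ arches with alternating signs. This gives $\varphi\in H^2\cap H^1_0(0,1)$ with $|\varphi''+\nu^2\varphi|=|b\varphi'|$. The function $e^{\gamma(\nu)t}\varphi(x)$ violates (Li). ∎

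### 5.3. the first gap

*Proof of Theorem C(3).* Suppose first that $\Lambda(L_1,L_0+\gamma^2)>1$. Choose $\gamma'>|\gamma|$ with $\Lambda(L_1,L_0+\gamma'^2)>1$. The corresponding arch $\varphi$, centered at $\frac12$, is positive on $[0,1]$.

A function $u$ as in (Li) lies in $W^{2,2}_{\rm loc}$ and solves

$$\mathcal Lu:=\Delta u+bu_x+au=0$$

with measurable coefficients $|a|\le L_0$ and $|b|\le L_1$. The function $W=\varphi(x)\cosh\gamma't$ satisfies $\mathcal LW\le0$. So $u/W$ solves an elliptic equation with bounded coefficients and with zero-order coefficient $\mathcal LW/W\le0$. It vanishes at $x=0,1$ and tends to $0$ as $|t|\to\infty$. The maximum principle for strong solutions [GT, Theorem 9.1], applied on long rectangles, gives $u=0$.

Suppose instead that $\Lambda(L_1,L_0+\gamma^2)\le1$. As $\lambda\downarrow0$, the quantity $\Lambda(\lambda L_1,\lambda L_0+\gamma^2)$ tends to $\pi/|\gamma|\in(1,\infty]$. So it equals $1$ for some $\lambda\in(0,1]$. With the corresponding arch $\varphi$, the function $e^{\gamma t}\varphi(x)$ violates (Li). ∎

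**Remark 5.2** (no dichotomy). Take (Ell) in $C^1_0\times C$. The map $(u,u_t)\mapsto\Phi$ identifies $C^1_0\times C_0$ with the continuous functions on $\mathbb T$ that have mean zero and real Fourier coefficients. After complexification, $X$ differs from the conjugate of the disc algebra by finitely many dimensions. The disc algebra is not complemented in $C(\mathbb T)$ [Rud62]. So $X$ is not complemented, and there is no exponential dichotomy in any gap. Nevertheless, in the ranges given by Theorem C(1) and (3), Theorem 4.1 yields an invariant bi-Lipschitz copy of $X$.

**Remark 5.3** (comparison with the frequency inequality). Let $L_0=0$ and $n\pi<\nu<(n+1)\pi$. For either equation, the frequency inequality for the constraint $|h|_{L^2}\le L_1|u_x|_{L^2}$, evaluated at frequency zero, requires

$$L_1n\pi<\nu^2-n^2\pi^2\quad(n\ge1),\qquad L_1(n+1)\pi<(n+1)^2\pi^2-\nu^2 .$$

These force $L_1<\pi$, which for (Par) is the gap condition of [Mik91, Rom93]. Theorem C(1) reaches $\pi^2/2$, and Theorem C(3) allows every $L_1$ when $L_0=\gamma=0$. We do not decide the endpoint $L_1=\pi^2/2$ in the high gaps.

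**Remark 5.4** (reversed time). Reversing time in (5.2) exchanges $X$ and $Y$ and leaves (Li) unchanged. Let $F$ be defined for all $t\in\mathbb R$, with $F(t,x,0,0)$ bounded, and let $L_1<\pi^2/2$. For each large $n$, Theorem 4.1 then also gives (Par) an $n$-dimensional Lipschitz manifold. It consists of the values at time $0$ of the solutions that are $O(e^{\gamma t})$ as $t\to-\infty$, where $\gamma=-(n+\frac12)^2\pi^2$.

## References

[Ani20a] M. Anikushin, *Frequency theorem for parabolic equations and its relation to inertial manifolds theory*, arXiv:2011.12031.

[Ani20b] M. Anikushin, *Inertial manifolds and foliations for asymptotically compact cocycles in Banach spaces*, arXiv:2012.03821.

[AZ10] W. Arendt and A. Zamboni, *Decomposing and twisting bisectorial operators*, Studia Math. 197 (2010).

[BSW68] P. B. Bailey, L. F. Shampine and P. E. Waltman, *Nonlinear two point boundary value problems*, Academic Press, 1968.

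[Che19] D. Chen, *The exponential dichotomy and invariant manifolds for some classes of differential equations*, arXiv:1903.08040.

[CKO25] R. Czaja, P. Kalita and A. N. Oliveira-Sousa, *$C^1$ invariant, stable and inertial manifolds for non-autonomous dynamical systems*, arXiv:2508.00165.

[CLMO21] A. N. Carvalho, P. Lappicy, E. M. Moreira and A. N. Oliveira-Sousa, *A unified theory for inertial manifolds, saddle point property and exponential dichotomy*, arXiv:2111.11469.

[dlL09] R. de la Llave, *A smooth center manifold theorem which applies to some ill-posed partial differential equations with unbounded nonlinearities*, J. Dynam. Differential Equations 21 (2009).

[Gon11] H. González, *Stability of second-order differential inclusions*, Electron. J. Differential Equations 2011, No. 159.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic partial differential equations of second order*, 2nd ed., Springer, 1983.

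[HP05] D. Hinrichsen and A. J. Pritchard, *Mathematical systems theory I*, Springer, 2005.

[KZ17] A. Kostianko and S. Zelik, *Inertial manifolds for 1D reaction-diffusion-advection systems. Part I: Dirichlet and Neumann boundary conditions*, Commun. Pure Appl. Anal. 16 (2017).

[LL99] Y. Latushkin and B. Layton, *The optimal gap condition for invariant manifolds*, Discrete Contin. Dynam. Systems 5 (1999).

[Mik91] M. Miklavčič, *A sharp condition for existence of an inertial manifold*, J. Dynam. Differential Equations 3 (1991).

[MS88] J. Mallet-Paret and G. R. Sell, *Inertial manifolds for reaction diffusion equations in higher space dimensions*, J. Amer. Math. Soc. 1 (1988).

[Muk72] É. Mukhamadiev, *On the inversion of functional operators in a space of functions bounded on the axis*, Math. Notes 11 (1972).

[Rom93] A. V. Romanov, *Sharp estimates of the dimension of inertial manifolds for nonlinear parabolic equations*, Izv. Ross. Akad. Nauk Ser. Mat. 57 (1993).

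[Rud62] W. Rudin, *Projections on invariant subspaces*, Proc. Amer. Math. Soc. 13 (1962).

[Vek62] I. N. Vekua, *Generalized analytic functions*, Pergamon Press, 1962.

[VI92] A. Vanderbauwhede and G. Iooss, *Center manifold theory in infinite dimensions*, Dynamics Reported (N.S.) 1, Springer, 1992.

[WW15] M. Winklmeier and C. Wyss, *On the spectral decomposition of dichotomous and bisectorial operators*, Integral Equations Operator Theory 82 (2015); arXiv:1410.2305.
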